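# Injective envelopes over Leavitt path algebras: all modules, and the exact range of the formal series method

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite graph with disjoint cycles we compute the minimal injective resolution of every module over the Leavitt path algebra, and we classify all injective modules. For an arbitrary graph we determine exactly which Chen simple modules have the module of formal series as injective envelope. For a countable graph we prove that the envelope of any other simple module cannot be realized as a Borel module of formal series. This applies to the non-exclusive cycles left open by Abrams, Mantese and Tonolo.

## 1. Introduction

Let $K$ be a field, $E$ a graph, $L=L_K(E)$ and $\Lambda=K[t,t^{-1}]$. Modules are left modules with $LM=M$. We write $\mathcal E(M)$ for the injective envelope of $M$ over the relevant ring.

### Previous results

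Abrams, Mantese and Tonolo [2] described by formal series the envelopes of the simple modules when $E$ is finite with disjoint cycles. They corrected that description in [4]. The strongest results we know are the following.

* For arbitrary graphs, [3] constructs the envelopes of the simple left ideals, and of the simple modules attached to two types of infinite emitters.
* For arbitrary graphs, [4] constructs the envelopes of the simple modules attached to an *exclusive* cycle, that is, one sharing no vertex with another cycle. It leaves non-exclusive cycles open, and singles out a loop in the graph $R_2$ with one vertex and two loops.
* Colpi, Mantese and Tonolo [8] classify the indecomposable injectives for the Toeplitz graph.

### New results

First let $E$ be finite with disjoint cycles. Let $w$ run over the sinks, and $c$ over the cycles, one from each rotation class. Let $P_w$ be the set of paths ending at $w$. Let $P_c$ be the set of paths ending at $s(c)$ that are not of the form $\mu c$.

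For a vector space $J$, let $J[[P_w]]$ consist of all series $\sum_{\mu\in P_w}\mu\otimes j_\mu$ with $j_\mu\in J$. For a $\Lambda$-module $J$, define $J[[P_c]]$ in the same way, with the rule $\mu c\otimes j=\mu\otimes tj$. The algebra $L$ acts termwise (see §2). For an $L$-module $M$ put
$$\Gamma_cM=\bigcap_{n\ge1}c^nM,\qquad \Delta_cM=\operatorname{coker}\Big(s(c)M\to\varprojlim_n s(c)M/c^nM\Big).$$
We shall see that both are $\Lambda$-modules, with $t$ acting as $c$.

**Theorem A.** *Let $E$ be finite with disjoint cycles.*

1. *For every $L$-module $M$,*
$$\mathcal E(M)\cong\bigoplus_w (wM)[[P_w]]\ \oplus\ \bigoplus_c\mathcal E(\Gamma_cM)[[P_c]].$$
2. *The injective $L$-modules are, up to isomorphism, the modules $\bigoplus_wJ_w[[P_w]]\oplus\bigoplus_cJ_c[[P_c]]$, with $J_w$ vector spaces and $J_c$ injective $\Lambda$-modules. The $J_w$ and $J_c$ are unique up to isomorphism. The indecomposable injectives are*
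$$K[[P_w]],\qquad K(t)[[P_c]],\qquad (\Lambda[p^{-1}]/\Lambda)[[P_c]]\quad(p\in\Lambda\text{ irreducible}).$$
3. *The second and last term of the minimal injective resolution of $M$ is*
$$\mathcal E(M)/M\cong\bigoplus_c\Big(\mathcal E(\Gamma_cM)/\Gamma_cM\ \oplus\ \Delta_cM\Big)[[P_c]].$$

The corrected main theorem of [2] is the case of (1) in which $M$ is simple. Theorem 3.1 extends (1) and (2) to every graph whose boundary path space is scattered, and shows that this hypothesis is necessary for the formula.

Now let $E$ be arbitrary. A *boundary path* is an infinite path, or a finite path ending at a sink or an infinite emitter. A boundary path $x$ and a simple module $W$ over its isotropy algebra ($K$ or $\Lambda$) give a simple $L$-module $I_x(W)$, which we call a *Chen module*. These include the simple modules of [5, 6]; see [10]. The module $I_x(W)$ lies in a module of formal series $C_x(\mathcal E(W))$, defined in §2.

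Call $x$, and also $I_x(W)$, *discrete* if the tail-equivalence class of $x$ contains one of the following:

* (i) a sink;
* (ii) an infinite emitter, only finitely many of whose outgoing edges lie on closed paths;
* (iii) $c^\infty$ for an exclusive cycle $c$;
* (iv) an infinite path $e_1e_2\cdots$, not eventually periodic, such that for every $m$ the only path from $s(e_1)$ to $r(e_m)$ is $e_1\cdots e_m$.

**Theorem B.** *Let $E$ be any graph and $I_x(W)$ any Chen module. Then $C_x(\mathcal E(W))$ is injective. It is an injective envelope of $I_x(W)$ if and only if $x$ is discrete.*

The envelopes in cases (i)–(iii), and for line points in (iv), are those of [3, 4]. The injectivity for all $x$, the rest of (iv), and the converse go beyond those papers.

In the remaining cases one could hope that a different space of series works, perhaps one cut out by conditions on supports or coefficients. Our third result rules this out. A *Borel model* of an $L$-module is an isomorphic module $N$ such that

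* the additive group of $N$ is a Borel subgroup of a Polish abelian group, and
* each $a\in L$ acts on $N$ by a Borel map.

For example, let $K$ be a Polish field, such as a countable discrete field, $\mathbb R$, $\mathbb C$ or $\mathbb Q_p$. Then any Borel space of formal series in countably many monomials, with a Borel action, is a Borel model. So is any separable Banach or Fréchet module.

**Theorem C.** *Let $E$ be countable and let $S$ be any simple $L$-module. If $\mathcal E(S)$ has a Borel model, then $S$ is a discrete Chen module. The converse holds when $K$ is a Polish field.*

In particular, for a non-exclusive cycle in a countable graph, such as a loop of $R_2$, the envelope asked for in [4] has no Borel model. Moreover, over a Polish field, a finite graph has disjoint cycles if and only if the envelopes of all its simple modules have Borel models. Theorem C does not exclude descriptions of other kinds, such as ones using the axiom of choice (see Remark 4.2).

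The proofs use the groupoid model of $L$. Lemmas 2.1 and 2.2 are versions of standard facts: the injectivity of skyscraper sheaves, and Steinberg's stalk, induction and restriction functors [12, 13]. We include their proofs.

## 2. Modules of series

### The groupoid model

We recall the following from [7, Example 3.2] and [11]. Let $X$ be the set of boundary paths, and $Z(\mu)$ the set of those beginning with the finite path $\mu$. The sets $Z(\mu)\setminus\bigcup_{e\in F}Z(\mu e)$, with $F$ finite, form a basis of compact open sets for a Hausdorff topology on $X$. The set
$$G=\{(\mu z,\,|\mu|-|\nu|,\,\nu z): z\in X,\ r(\mu)=r(\nu)=s(z)\}$$
is a Hausdorff ample groupoid with unit space $X$. Here $\mathbf r(y,n,x)=y$, $\mathbf d(y,n,x)=x$, and multiplication adds the middle entries. For fixed $\mu,\nu$ the displayed triples form a compact open bisection $Z(\mu,\nu)$.

The map $\mu\nu^*\mapsto1_{Z(\mu,\nu)}$ identifies $L$ with the convolution algebra of locally constant, compactly supported functions $G\to K$. For compact open bisections, $1_B1_{B'}=1_{BB'}$. Below, all bisections are compact open, and $U,V$ denote compact open subsets of $X$.

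Put $G_x=\mathbf d^{-1}(x)$. The orbit $O_x=\mathbf r(G_x)$ is the tail-equivalence class of $x$. Let $H_x$ be the isotropy group at $x$. It is infinite cyclic if $x$ is an eventually periodic infinite path, and trivial otherwise. So $KH_x$ is $\Lambda$ or $K$. Fix a set $T$ of orbit representatives.

### Series

For a $KH_x$-module $W$, consider the functions $f:G_x\to W$ such that
$$f(gh)=h^{-1}f(g)\qquad(h\in H_x).$$
Put $\operatorname{supp}f=\{\mathbf r(g):f(g)\ne0\}$. Let $C_x(W)$ consist of those $f$ whose support lies in a compact subset of $X$. Equivalently, the paths in the support have only finitely many sources. This is an $L$-module under
$$(af)(g)=\sum_{\mathbf r(k)=\mathbf r(g)}a(k)f(k^{-1}g).$$
Let $I_x(W)$ be the submodule of functions with finite support. Moving $x$ within its orbit, and transporting $W$, gives isomorphic modules.

Write $g\otimes w$ for the function supported at $\mathbf r(g)$ with value $w$ at $g$. Then $gh\otimes w=g\otimes hw$. For a bisection $B$,
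$$1_B(g\otimes w)=\begin{cases}kg\otimes w&\text{if }k\in B\text{ and }\mathbf d(k)=\mathbf r(g),\\0&\text{if }\mathbf r(g)\notin\mathbf d(B).\end{cases}\tag{1}$$
Choose $g_y\in G_x$ with range $y$ for each $y\in O_x$. Then $f$ is the formal series $\sum_yg_y\otimes f(g_y)$, and $L$ acts termwise.

For a sink $w$ we have $O_w=P_w$. For a cycle $c$, the map $\mu\mapsto\mu c^\infty$ is a bijection $P_c\to O_{c^\infty}$. Taking $g_{\mu x}=(\mu x,|\mu|,x)$ and $t=(c^\infty,|c|,c^\infty)$ gives
$$C_w(J)=J[[P_w]],\qquad C_{c^\infty}(J)=J[[P_c]].$$

For a family $\mathbf W=(W_x)_{x\in T}$ of $KH_x$-modules, put $I(\mathbf W)=\bigoplus_xI_x(W_x)$. Let $C(\mathbf W)$ consist of the elements $(f_x)\in\prod_xC_x(W_x)$ whose support $\bigcup_x\operatorname{supp}f_x$ lies in a compact set. Every element of an $L$-module is fixed by some $1_U$. Hence $C(\mathbf W)$ is the product of the $C_x(W_x)$ in our module category.

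**Lemma 2.1.** *If each $J_x$ is an injective $KH_x$-module, then $C(\mathbf J)$ is injective.*

*Proof.* For an $L$-module $M$ and $y\in X$, define the stalk
$$M_y=M/\{m:1_Um=0\text{ for some }U\ni y\},$$
and write $[m]_y$ for the class of $m$. The functor $M\mapsto M_y$ clearly preserves monomorphisms.

An arrow $k$ acts by $k[m]_{\mathbf d(k)}=[1_Bm]_{\mathbf r(k)}$, where $B$ is any bisection containing $k$. This is well defined because two such bisections agree over a neighbourhood of $\mathbf d(k)$. In particular $M_x$ is a $KH_x$-module. Checking on the elements $a=1_B$ gives
$$[am]_y=\sum_{\mathbf r(k)=y}a(k)\,k[m]_{\mathbf d(k)}.\tag{2}$$

We claim that there is a natural isomorphism
$$\operatorname{Hom}_{KH_x}(M_x,W)\cong\operatorname{Hom}_L(M,C_x(W)).\tag{3}$$
Given $\varphi$ on the left, put $\Phi(m)(g)=\varphi(g^{-1}[m]_{\mathbf r(g)})$. This function has the required equivariance. It is supported in $U$ whenever $1_Um=m$. By (2), $\Phi$ is $L$-linear.

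Conversely, given $\Phi$, put $\varphi([m]_x)=\Phi(m)(x)$. For a bisection $B$ containing $g\in G_x$ we have $(1_{B^{-1}}f)(x)=f(g)$. This identity shows that $\varphi$ is well defined and $KH_x$-linear, and that the two constructions are mutually inverse.

By (3) each $C_x(J_x)$ is injective. So is their product. ∎

For $y\in X$ put
$$\Gamma_yM=\{m\in M:1_Um=m\text{ for all }U\ni y\},\qquad M_{\rm pt}=\sum_{y\in X}\Gamma_yM.$$

**Lemma 2.2.** *Each $\Gamma_xM$ is a $KH_x$-module, and $M_{\rm pt}$ is a submodule of $M$ isomorphic to $I((\Gamma_xM)_{x\in T})$. Moreover, $\Gamma_xC(\mathbf W)=x\otimes W_x\cong W_x$ for $x\in T$.*

*Proof.* Let $m\in\Gamma_yM$ and let $B$ be a bisection. Then $1_Bm=1_{BU}m$ for every $U\ni y$. So $1_Bm=0$ if $y\notin\mathbf d(B)$. Otherwise $1_Bm$ depends only on the arrow $k\in B$ with $\mathbf d(k)=y$; call it $km$. This defines bijections $k:\Gamma_{\mathbf d(k)}M\to\Gamma_{\mathbf r(k)}M$ compatible with composition.

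The sum of the $\Gamma_yM$ is direct, since finitely many points can be separated by compact open sets. Hence $g\otimes m\mapsto gm$ is a bijection from $I((\Gamma_xM)_x)$ onto $M_{\rm pt}$. It is $L$-linear by (1). The last assertion holds because $1_U$ acts on a series by deleting the terms outside $U$. ∎

A space is *scattered* if every nonempty subset has a point that is isolated in that subset.

**Proposition 2.3.** *If $\bigcup\{O_x:W_x\ne0\}$ is scattered, then $C((\mathcal E(W_x))_x)$ is an injective envelope of $I(\mathbf W)$.*

*Proof.* It is injective by Lemma 2.1. Let $f$ be a nonzero element, and let $y$ be an isolated point of its support. Write $y=\mathbf r(g)$ with $g\in G_x$ and $x\in T$. Choose a bisection $B\ni g$ with $\mathbf r(B)\cap\operatorname{supp}f=\{y\}$. Then
$$1_{B^{-1}}f=x\otimes f_x(g)\ne0.\tag{4}$$
By (1), $Lf$ contains $x\otimes KH_xf_x(g)$. This meets $x\otimes W_x$ nontrivially, because $W_x$ is essential in $\mathcal E(W_x)$. ∎

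Equations (1) and (4) also show that $I_x(W)$ is simple if and only if $W$ is simple. By Lemma 2.2, a simple module $S$ is therefore a Chen module if and only if $S_{\rm pt}\ne0$.

## 3. Envelopes of all modules

**Theorem 3.1.** *Let $E$ be any graph. The formula*
$$\mathcal E(M)\cong C\big((\mathcal E(\Gamma_xM))_{x\in T}\big)\tag{5}$$
*holds for all $L$-modules $M$ if and only if $X$ is scattered. In that case $\mathbf J\mapsto C(\mathbf J)$ is a bijection, on isomorphism classes, from families of injective $KH_x$-modules to injective $L$-modules. Its inverse is $Q\mapsto(\Gamma_xQ)_x$. The indecomposable injectives are the $C_x(J)$ with $J$ indecomposable injective.*

*Proof.* Suppose that $X$ is scattered. We show that $M_{\rm pt}$ is essential in $M$. Let $0\ne m\in M$ and put $D=\{y:[m]_y\ne0\}$. By compactness, $1_Vm=0$ whenever $V\cap D=\emptyset$. In particular $D\neq\emptyset$.

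Choose $y$ and $U$ with $U\cap D=\{y\}$. Then $1_Um\ne0$, and for $V\ni y$ we have
$$1_Um-1_V1_Um=1_{U\setminus V}m=0.$$
So $0\neq1_Um\in\Gamma_yM$, as required. Thus $\mathcal E(M)\cong\mathcal E(M_{\rm pt})$, and (5) follows from Lemma 2.2 and Proposition 2.3. The resulting embedding of $M$ induces the inclusion $\Gamma_xM\subseteq\mathcal E(\Gamma_xM)$ on each $\Gamma_x$.

By (5), every injective module has the form $C(\mathbf J)$. Lemma 2.1 gives the converse, and Lemma 2.2 recovers $\mathbf J$ from $C(\mathbf J)$. The correspondence respects finite direct sums, which gives the statement on indecomposables.

Now suppose that $X$ is not scattered. Let $Y$ be the union of all subsets of $X$ having no isolated points. Then $Y$ is nonempty, closed and $G$-invariant, and has no isolated points. The locally constant, compactly supported functions $Y\to K$ form a nonzero module $M$ under
$$(am)(y)=\sum_{\mathbf r(k)=y}a(k)m(\mathbf d(k)).$$
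All $\Gamma_xM$ vanish, so (5) fails. ∎

This proof, and those of Lemmas 2.1, 2.2 and Proposition 2.3, apply unchanged to the Steinberg algebra of any Hausdorff ample groupoid.

**Proof of Theorem A.** An infinite path in a finite graph eventually uses only edges lying on cycles. When the cycles are disjoint, each vertex emits at most one such edge. So we may take $T$ to consist of the sinks $w$ and the paths $c^\infty$. Thus $T$ is finite and $X$ is countable. By the Baire category theorem, $X$ is scattered.

Since $Z(w)=\{w\}$, we have $\Gamma_wM=wM$. The sets $Z(c^n)$ form a neighbourhood basis at $c^\infty$, so
$$\Gamma_{c^\infty}M=\bigcap_nc^n(c^*)^nM=\bigcap_nc^nM=\Gamma_cM,$$
with $t$ acting as $c$. Parts (1) and (2) now follow from Theorem 3.1 and the classification of injective modules over the principal ideal domain $\Lambda$.

For (3), put $Q=\mathcal E(M)$. The algebra $L$ is hereditary [1, Theorem 3.2.5], so $Q/M$ is injective. By Theorem 3.1 it suffices to compute the modules $\Gamma_x(Q/M)$. For a sink, $w(Q/M)=wQ/wM=0$.

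Fix $c$ and put $v=s(c)$. For any $L$-module $N$, consider the $K[t]$-linear map
$$\partial_N:\prod_{n\ge0}vN\to\prod_{n\ge0}vN,\qquad(m_n)\mapsto(m_n-cm_{n+1}).$$
Since $c^*c=v$, the element $c$ acts injectively on $vN$. Hence $(m_n)\mapsto m_0$ identifies $\ker\partial_N$ with $\Gamma_cN$.

The map $(m_n)\mapsto\sum c^nm_n$ is onto $\varprojlim vN/c^nN$, and it induces an isomorphism $\operatorname{coker}\partial_N\cong\Delta_cN$. Indeed, on the image of $\partial_N$ the sum telescopes to an element of $vN$. Conversely, suppose the sum is the image of $z_0\in vN$. Then $z_0-\sum_{n<k}c^nm_n=c^kz_k$ for some $z_k\in vN$, and cancelling $c^k$ gives $m_k=z_k-cz_{k+1}$.

The map $\partial_Q$ is surjective, because it is obtained by applying $\operatorname{Hom}_L(-,Q)$ to the injective endomorphism $a\epsilon_n\mapsto a\epsilon_n-ac\,\epsilon_{n+1}$ of $\bigoplus_{n\ge0}Lv\,\epsilon_n$. The snake lemma now gives an exact sequence
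$$0\to\mathcal E(\Gamma_cM)/\Gamma_cM\to\Gamma_c(Q/M)\to\Delta_cM\to0.$$
The element $t$ acts bijectively on the first two terms, and hence on the third. The first term is a divisible $\Lambda$-module, so the sequence splits. ∎

## 4. Chen modules over arbitrary graphs

Bisections give local homeomorphisms of $X$ that preserve orbits. So an orbit is either a discrete subspace or has no isolated points.

**Lemma 4.1.** *The orbit $O_x$ is a discrete subspace of $X$ if and only if $x$ is discrete in the sense of §1.*

*Proof.* If $x$ is finite, we may assume it is a vertex $v$. The other points of $O_v\cap Z(v)$ are the nontrivial closed paths at $v$. A basic neighbourhood of $v$ excludes finitely many first edges. So $v$ is isolated in $O_v$ exactly in cases (i) and (ii).

Next let $x=c^\infty$, where the closed path $c$ is not a proper power. The points of $O_x\cap Z(s(c))$ are the paths $\delta c^\infty$, with $\delta$ a closed path at $s(c)$. We have $\delta c^\infty=c^\infty$ exactly when $\delta$ is a power of $c$. If this always holds, then $x$ is isolated. Otherwise, for some $\delta$, the points $c^k\delta c^\infty$ differ from $x$ and converge to $x$. Finally, all closed paths at $s(c)$ are powers of $c$ exactly when $c$ is an exclusive cycle.

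Lastly let $x$ be infinite and not eventually periodic. It is isolated in $O_x$ exactly when some tail $x'=e_1e_2\cdots$ of $x$ is the only point of $O_x$ with source $s(e_1)$. The points with that source are the paths $\delta e_{m+1}e_{m+2}\cdots$, with $\delta$ a path from $s(e_1)$ to $r(e_m)$. By aperiodicity, such a path equals $x'$ only if $\delta=e_1\cdots e_m$. This gives (iv). ∎

**Proof of Theorem B.** Injectivity is Lemma 2.1. If $x$ is discrete, apply Lemma 4.1 and Proposition 2.3.

Suppose that $O_x$ has no isolated points. We construct a nonzero submodule of $C_x(W)$ meeting $I_x(W)$ in zero. If $x$ is eventually periodic, assume that $x=c^\infty$ and put $\kappa(y,n,z)=n$. Otherwise put $\kappa=0$. In both cases $\kappa:G\to\mathbb Z$ is a homomorphism that is injective on $H_x$.

*Claim: every neighbourhood of $x$ contains a point $\mathbf r(g)\ne x$ with $g\in G_x$ and $\kappa(g)=0$.*

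This is clear if $\kappa=0$. If $x=c^\infty$, choose a closed path $\delta$ at $s(c)$ with $\delta x\ne x$. Then $\delta^{|c|}x\ne x$, since otherwise $x=\delta^\infty$. So the points $y_k=c^k\delta^{|c|}x$ differ from $x$ and converge to $x$. Also $(y_k,0,x)\in G$, because $|c^k\delta^{|c|}|=|c^{k+|\delta|}|$. This proves the claim.

Call $f\in C_x(W)$ *smooth* if each $g\in G_x$ has the following property: for some $U\ni\mathbf r(g)$, we have $f(g')=f(g)$ whenever $\mathbf r(g')\in U$ and $\kappa(g')=\kappa(g)$. The function $\mu\nu^*f$ is supported in the clopen set $Z(\mu)$, and
$$(\mu\nu^*f)(\mu z,n,x)=f(\nu z,\,n-|\mu|+|\nu|,\,x).$$
So the smooth functions form a submodule $N$.

Since $\kappa$ is injective on $H_x$, there is $\psi:\mathbb Z\to W$ with $\psi(0)\ne0$ and $\psi(n+\kappa(h))=h^{-1}\psi(n)$ for all $h\in H_x$. For $U\ni x$, the function $g\mapsto1_U(\mathbf r(g))\psi(\kappa(g))$ is a nonzero element of $N$.

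If $N\cap I_x(W)\ne0$, then by (4) $N$ contains some $x\otimes w$ with $w\ne0$. By the claim, this function is not smooth. Hence $N\cap I_x(W)=0$. So $C_x(\mathcal E(W))$ is not uniform, and it is not isomorphic to the envelope of any simple module. ∎

**Remark 4.2.** For every $x$, the envelope of $I_x(W)$ is a direct summand of $C=C_x(\mathcal E(W))$. Apply (3) to the projection onto a complement. This gives a $KH_x$-linear map $\ell$ from the stalk of $C$ at $x$ to $\mathcal E(W)$ such that
$$\mathcal E(I_x(W))=\{f\in C:\ \ell(g^{-1}[f]_{\mathbf r(g)})=0\text{ for all }g\in G_x\}.$$
Thus the envelope consists of the series whose "generalized limit" vanishes at every point of the orbit. The map $\ell$ comes from Zorn's lemma. For a countable graph, a Polish field and non-discrete $x$, Theorem C shows that this set of series is never Borel.

## 5. Proof of Theorem C

We use the following standard results [9, Theorems 9.1, 14.12 and 9.10].

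* A Polish abelian group has a compatible translation-invariant metric.
* A map between Polish spaces whose graph is Borel is a Borel map.
* A Borel homomorphism between Polish groups is continuous (Banach, Pettis).

The plan is to find a sequence in $S$ that stays away from $0$, although every infinite integer combination of its terms has a canonical sum in $\mathcal E(S)$. In a Borel model, summation would then be a discontinuous Borel homomorphism.

Fix a simple module $S$ that is **not** a discrete Chen module, and fix $0\ne s_0\in S$. Let $\bar L$ be the image of $L$ in $\operatorname{End}_K(S)$. It is an ideal of $R=\bar L+K\cdot1$. We use the same letters for elements of $L$ and their images. Put
$$Y=\{y\in X:1_US\ne0\text{ for all }U\ni y\}.$$
By compactness, $1_US=0$ if and only if $U\cap Y=\emptyset$. The set $Y$ is $G$-invariant, since $1_{\mathbf r(B)}=1_B1_{\mathbf d(B)}1_{B^{-1}}$ for every bisection $B$.

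**Lemma 5.1.** *The space $Y$ has no isolated points.*

*Proof.* Suppose $U\cap Y=\{y\}$. Then $1_{U\setminus V}S=0$ for all $V\ni y$, so $0\ne1_US\subseteq\Gamma_yS$. By Lemma 2.2, $S\cong I_y(\Gamma_yS)$. Since $O_y\subseteq Y$, the point $y$ is isolated in $O_y$. By Lemma 4.1, $S$ is a discrete Chen module, a contradiction. ∎

**Lemma 5.2.** *For every nonzero $a\in\bar L$ there is $p\in\bar L$ such that $ps_0=0$ and $pa$ is a nonzero idempotent.*

*Proof.* The first step is the usual compression argument from the Cuntz–Krieger uniqueness theorem. Lift $a$ to $\sum_ik_i1_{B_i}$, with disjoint bisections $B_i$ and nonzero scalars $k_i$. We may assume $1_{B_1}S\ne0$, so that $\mathbf d(B_1)$ meets $Y$. Then
$$k_1^{-1}1_{B_1^{-1}}a=1_{\mathbf d(B_1)}+a',$$
where $a'$ is supported on the compact set $D=\bigcup_{i>1}B_1^{-1}B_i$. This set contains no units.

Cover $D$ by finitely many sets $Z(\mu,\nu)$ with $\mu\ne\nu$. Each contains at most one isotropy arrow. Indeed, $\mu z=\nu z$ forces one of $\mu,\nu$ to be the other followed by a nontrivial closed path $\delta$, and then $z=\delta^\infty$.

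By Lemma 5.1, $\mathbf d(B_1)\cap Y$ is infinite. So it contains a point $y$ with $D\cap H_y=\emptyset$. The compact set $(\mathbf r,\mathbf d)(D)$ misses $(y,y)$. Hence there is $U$ with $y\in U\subseteq\mathbf d(B_1)$ and $UDU=\emptyset$. With $\alpha=k_1^{-1}1_U1_{B_1^{-1}}$ we get
$$\alpha a1_U=1_U.$$

By Lemma 5.1 we can partition $U$ into compact open sets $U_1,U_2$ that both meet $Y$. The $\varepsilon_i=1_{U_i}$ are nonzero orthogonal idempotents of $\bar L$, and $\alpha a\varepsilon_i=\varepsilon_i$.

If $\varepsilon_1\alpha s_0=0$, put $\beta=\varepsilon_1\alpha$ and $\varepsilon=\varepsilon_1$. Otherwise simplicity gives $z\in\bar L$ with $z\varepsilon_1\alpha s_0=\varepsilon_2\alpha s_0$; put $\beta=(\varepsilon_2-z\varepsilon_1)\alpha$ and $\varepsilon=\varepsilon_2$. In both cases
$$\beta s_0=0,\qquad\beta a\varepsilon=\varepsilon.$$
Take $p=\varepsilon\beta$. Then $ps_0=0$, $(pa)^2=pa$, and $pa\varepsilon=\varepsilon\ne0$. ∎

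**Lemma 5.3.** *Let $\|\cdot\|$ be the distance to $0$ in a translation-invariant metric on $S$, and let $a_1,a_2,\ldots\in L$. Then there are $\rho>0$, an idempotent $u\in L$, and sequences $b_n\in L$ and $\xi_m\in uS$ such that*
$$b_ns_0=s_0,\qquad\|\xi_m\|>\rho,\qquad b_na_i\xi_m=0\quad\text{whenever }i\le\min(m,n).$$

*Proof.* Call a nonzero $Q\in\bar L$ *separated* if $\inf\{\|\xi\|:0\ne\xi\in QS\}>0$. If a separated element exists, let $Q_0$ be one, and take $\rho>0$ below its infimum. Otherwise let $Q_0\in\bar L$ be any nonzero element, and take $\rho>0$ below the norm of some element of $Q_0S$.

Choose an idempotent $u\in L$ with $us_0=s_0$ and $uQ_0=Q_0$, and put $b_0=u$. We construct $b_n\in Rb_{n-1}$ and $Q_n\in Q_{n-1}R$, both necessarily in $\bar L$, such that
$$b_ns_0=s_0,\qquad b_na_nQ_n=0,\qquad Q_nS\text{ contains an element of norm}>\rho.\tag{6}$$

Put $Q=Q_{n-1}$ and $a=b_{n-1}a_nQ$. If $a=0$, take $b_n=b_{n-1}$ and $Q_n=Q$. Otherwise take $p$ from Lemma 5.2 and put $\pi=pa$. Since $0\ne\pi=\pi^2=pb_{n-1}a_nQ\pi$, we have $Q\pi\ne0$.

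We claim that some $\eta\in S$ satisfies $\pi\eta\ne0$ and $\|Q\eta\|>\rho$.

* If $Q_0$ is separated, any $\eta\in\pi S$ with $Q\eta\ne0$ works, because $QS\subseteq Q_0S$.
* Otherwise choose $\eta'$ with $\|Q\eta'\|>\rho$. If $\pi\eta'\ne0$, take $\eta=\eta'$. If $\pi\eta'=0$, use the fact that $Q\pi$ is not separated to find $\eta''\in\pi S$ with $0<\|Q\eta''\|<\|Q\eta'\|-\rho$. Take $\eta=\eta'+\eta''$.

By simplicity there is $z\in\bar L$ with $z\pi\eta=\eta$. Define
$$q=\pi+(1-\pi)z\pi,\qquad b=1-aqp.$$
Then $q\eta=\eta$, $\pi q=\pi$, $q\pi=q$ and $bs_0=s_0$. Moreover
$$baq=aq-aq\pi q=aq-aq\pi=0.$$
So $b_n=bb_{n-1}$ and $Q_n=Qq$ satisfy (6).

Choose $\xi_m\in Q_mS\subseteq uS$ of norm greater than $\rho$. For $i\le\min(m,n)$ we have $b_na_iQ_m\in R\,b_ia_iQ_i\,R=0$. Finally, lift each $b_n$ to $L$. ∎

**Proof of Theorem C.** Let $S$ be as above. Suppose that $N\supseteq S$ is a Borel model of $\mathcal E(S)$ inside a Polish abelian group $P$. Fix a compatible invariant metric on $P$. Since $E$ is countable, $L$ is spanned over $K$ by a sequence $a_1,a_2,\ldots$. Apply Lemma 5.3 to this sequence and this metric.

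For $\omega=(\omega_m)_{m\geq 1}\in\mathbb Z^{\mathbb N}$, consider the following system in one unknown $\eta\in N$:
$$b_na_i\,\eta=\sum_{m<i}\omega_m\,b_na_i\,\xi_m\qquad(1\le i\le n).\tag{7}$$

*The system has a solution.* Let $A=\sum_{i\le n}Lb_na_iu\subseteq Lu$, the sum being over all pairs $i\le n$. Every element of $A$ kills all but finitely many $\xi_m$. So $a\mapsto\sum_m\omega_ma\xi_m$ is a well-defined homomorphism $A\to N$. By injectivity it extends to $Lu$. The image of $u$ solves (7).

*The solution is unique.* The difference $\zeta$ of two solutions satisfies $b_na_i\zeta=0$ for all $i\le n$. Suppose $\zeta\ne0$. Since $S$ is simple and essential in $N$, we have $s_0=a\zeta$ for some $a\in L$. Choose $n$ such that $a$ lies in the span of $a_1,\dots,a_n$. Then $s_0=b_ns_0=b_na\zeta=0$, a contradiction.

Let $\Sigma(\omega)$ be the solution of (7). By uniqueness, $\Sigma:\mathbb Z^{\mathbb N}\to P$ is a group homomorphism. Its graph is defined by the condition $\eta\in N$ and the countably many equations (7). Their left sides are Borel in $\eta$, and their right sides are continuous in $\omega$. So the graph is Borel, and therefore $\Sigma$ is continuous.

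The standard unit vectors $\epsilon_m$ tend to $0$ in $\mathbb Z^{\mathbb N}$. By Lemma 5.3, $\xi_m$ solves (7) for $\omega=\epsilon_m$. Hence $\xi_m=\Sigma(\epsilon_m)\to0$. This contradicts $\|\xi_m\|>\rho$, and proves the first assertion.

For the converse, let $K$ be a Polish field and $I_x(W)$ a discrete Chen module. By Theorem B its envelope is $C_x(J)$, where $J$ is $K$ or $\Lambda[p^{-1}]/\Lambda$. The space $J$ has a countable basis $\mathcal B$. This identifies $J$ with the Borel subgroup of finitely supported vectors in $K^{\mathcal B}$. Every linear endomorphism of $J$ is Borel, since it is continuous on each of the countably many closed subspaces spanned by finite subsets of $\mathcal B$.

The orbit $O_x$ is countable. The coefficients $f(g_y)$ identify $C_x(J)$ with a subgroup of the Polish group $K^{\mathcal B\times O_x}$. This subgroup is defined by two Borel conditions: all coefficients lie in $J$, and only finitely many source vertices occur. For fixed $a\in L$, each coefficient of $af$ is a fixed finite sum of linear images of coefficients of $f$. So $a$ acts by a Borel map. ∎

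It remains to justify the statement about finite graphs made after Theorem C. If $E$ is finite with disjoint cycles, then $X$ is scattered, so every simple module is a discrete Chen module by Lemma 5.1. If the cycles are not disjoint, some cycle $c$ is non-exclusive, and the envelope of $I_{c^\infty}(\Lambda/(t-1))$ has no Borel model.
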